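# Normal and semi-free subgroups of profinite surface groups: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginzburg and Shusterman proved that every normal subgroup of infinite index in a profinite surface group is contained in a semi-free normal subgroup. We classify all normal subgroups of infinite index up to isomorphism and determine exactly which are semi-free. We do the same for accessible subgroups. We show that the semi-free subgroups, normal or not, form exactly one isomorphism class for each set of primes. We deduce a stronger containment theorem, and we characterize the groups that occur as closed subgroups of infinite index.

## 1. Introduction

Subgroups of profinite groups are closed, homomorphisms are continuous, and indices are supernatural numbers. Throughout, $\Gamma=\Gamma_g$, with $g\ge2$, is the profinite completion of
$$\Pi_g=\Big\langle x_1,y_1,\dots,x_g,y_g\ \Big|\ \prod_i[x_i,y_i]\Big\rangle .$$

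A second countable profinite group is *semi-free* if every finite split embedding problem for it has a surjective solution. A subgroup of $\Gamma$ is *accessible* if its image in every finite quotient of $\Gamma$ is subnormal. Normal and subnormal subgroups are accessible.

For a finite simple group $S$, abelian or not, let $r_S(G)\in\{0,1,\dots,\infty\}$ be the supremum of the $n$ such that $G$ maps onto $S^n$. For $H\le\Gamma$, put
$$\pi(H)=\{p\text{ prime}: p^\infty\nmid[\Gamma:H]\}.$$

### Previously known results

* Melnikov classified the accessible subgroups of infinite index in free profinite groups by their simple quotients; see [RZ, Chapter 8].
* Zalesskii [Z] showed that $H\le\Gamma$ is projective if and only if $\pi(H)=\emptyset$. He also showed that *projective* normal or accessible subgroups of $\Gamma$ are isomorphic to such subgroups of a free profinite group. Melnikov's classification therefore applies to them.
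* Bary-Soroker, Stevenson and Zalesskii [BSZ] gave sufficient conditions for semi-freeness, including a diamond theorem. They showed that a normal subgroup $N$ of infinite index lies in a semi-free normal subgroup if $\Gamma/N$ is not hereditarily just infinite.
* Ginzburg and Shusterman [GS] removed this last hypothesis. They also showed that weakly maximal subgroups are semi-free.

To my knowledge, no isomorphism classification was known in the non-projective case, even for semi-free normal subgroups.

### New results

**Theorem A (classification).**

1. Let $N\le\Gamma_g$ and $N'\le\Gamma_{g'}$ have infinite index, and suppose that each is accessible or semi-free. Then $N\cong N'$ if and only if $\pi(N)=\pi(N')$ and $r_S(N)=r_S(N')$ for all $S$.
2. Let $\pi$ be a set of primes, and let $f$ assign an element of $\{0,1,\dots,\infty\}$ to each isomorphism class of finite simple groups. Consider the conditions:

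   (i) $f(S)=\infty$ whenever a prime in $\pi$ divides $|S|$;

   (ii) $f(C_p)\in\{0,\infty\}$ for every prime $p$.

   There is an accessible $N\le\Gamma_g$ of infinite index with $\pi(N)=\pi$ and $r_S(N)=f(S)$ for all $S$ if and only if (i) holds. There is a normal such $N$ if and only if there is a subnormal one, if and only if (i) and (ii) hold.

**Theorem B (semi-free subgroups).**

1. An accessible subgroup $N\le\Gamma$ of infinite index is semi-free if and only if $r_S(N)=\infty$ for all $S$.
2. For each set of primes $\pi$, there is up to isomorphism exactly one semi-free $H\le\Gamma_g$ with $\pi(H)=\pi$. This group, denoted $\Omega_\pi$, does not depend on $g$.

**Corollary C.** If $N,N'\lhd\Gamma_g$ and $\Gamma_g/N\cong\Gamma_g/N'$, then $N\cong N'$.

The next theorem contains the main theorem of [GS]. It extends that theorem to accessible subgroups and identifies the semi-free overgroup.

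**Theorem D (containment).** Let $N\le\Gamma$ be normal (respectively, accessible) of infinite index. Either $N\cong\Omega_{\pi(N)}$, or $r_T(N)<\infty$ for some finite simple group $T$. For each such $T$, the group $N$ is contained in a normal (respectively, accessible) subgroup of $\Gamma$ isomorphic to $\Omega_{\{p\,:\,p\nmid|T|\}}$.

The proofs use embedding problems that keep track of a homology class. Write $H_2(G)=H_2(G,\widehat{\mathbb Z})$, and let $H_2(G)_\pi$ be the product of its $p$-components for $p\in\pi$.

**Definition.** Let $\omega\in H_2(G)_\pi$. An *oriented embedding problem* for $(G,\pi,\omega)$ consists of

* an epimorphism $\alpha:A\to B$ of finite groups,
* an epimorphism $\beta:G\to B$, and
* a class $a\in H_2(A)_\pi$ with $\alpha_*a=\beta_*\omega$.

A *solution* is a homomorphism $\varphi:G\to A$ with $\alpha\varphi=\beta$ and $\varphi_*\omega=a$. It is *proper* if it is surjective.

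**Theorem E (all subgroups).** For a profinite group $G$ and a set of primes $\pi$, the following are equivalent.

1. $G$ is isomorphic to a subgroup $H\le\Gamma_g$ of infinite index with $\pi(H)=\pi$.
2. $G$ is second countable, and there is $\omega\in H_2(G)_\pi$ such that every oriented embedding problem for $(G,\pi,\omega)$ has a solution.

For $\pi=\emptyset$, Theorems A(1), B and E recover known facts about projective groups, and $\Omega_\emptyset$ is free of countable rank.

**Sources of the methods.** Proposition 3.2 is a form of the stable classification of surface group epimorphisms due to Livingston [L] and Dunfield–Thurston [DT, §6]. Related lifting theorems appear in [T] and [FP]. I prove the form needed here and do not claim it as new. The back-and-forth argument is Iwasawa's. The use of subnormality and of minimal supplements follows Melnikov's theory. Finite quotients equipped with a fundamental class are used in dimension three by Sawin and Wood [SW].

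## 2. Preliminaries

The following facts are standard; see [RZ] and [S]. A *$\pi'$-number* is a number divisible by no prime in $\pi$.

An open subgroup of index $i$ in $\Gamma_g$ is a profinite surface group of genus $i(g-1)+1$. A homomorphism from $H\le\Gamma$ to a finite group extends to an open subgroup containing $H$. An accessible subgroup of $\Gamma$ is accessible in every open subgroup containing it. By compactness, the intersection of a chain of subgroups has the same image in a given finite quotient as some member of the chain.

### Simple quotients

Let $\mathcal X_S(G)$ be the set of open normal subgroups of $G$ with quotient $S$, and let $M_S(G)$ be their intersection. Then $G/M_S(G)$ is a direct power of $S$.

**(R1)** A subnormal subgroup of $S^n$ is a direct factor, and both it and its quotient are powers of $S$. If $S$ is nonabelian and $X_1,\dots,X_n\in\mathcal X_S(G)$ are distinct, then $G/\bigcap X_i\cong S^n$, and no other member of $\mathcal X_S(G)$ contains $\bigcap X_i$.

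**(R2)** If $L\lhd G$ and $r_S(G/L)<r_S(G)$, then some $X\in\mathcal X_S(G)$ does not contain $L$. For such $X$ we have $XL=G$ and $G/(L\cap X)\cong G/L\times S$.

**(R3)** The number $r_S(\Gamma_h)$ is finite, and $r_{C_p}(\Gamma_h)=2h$. If $S$ is nonabelian and generated by $d\le h$ elements, then
$$r_S(\Gamma_h)\ge |S|^{h-d}/|\mathrm{Aut}\,S|.$$
To see the last bound, count the epimorphisms that kill all $y_i$ and send $x_1,\dots,x_d$ to fixed generators.

### Orientations

The functor $H_2$ is Pontryagin dual to $H^2(-,\mathbb Q/\mathbb Z)$. It commutes with inverse limits, including directed intersections. For finite $A$, the group $H_2(A)$ is the Schur multiplier, which is finite and killed by $|A|$.

Surface groups are good in Serre's sense: profinite completion preserves their cohomology with finite coefficients. Thus, for open $V\le U\le\Gamma$, the group $H_2(U)\cong\widehat{\mathbb Z}$ is generated by the fundamental class $[U]$, and inclusion sends $[V]$ to $[U:V]\,[U]$. Likewise $H^2(U,\mathbb F_p)=\mathbb F_p$, and restriction to $V$ is multiplication by $[U:V]$. Passing to the limit over the open subgroups $U$ containing $H$ gives:

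**(H1)** $H_2(H)\cong\prod_{p\in\pi(H)}\mathbb Z_p$. In particular, $\pi(H)$ is an isomorphism invariant of $H$.

**(H2)** If $p\nmid[U:H]$, then $H_2(H)\to H_2(U)$ is an isomorphism on $p$-components.

**(H3)** $H^2(H,\mathbb F_p)$ has dimension $1$ if $p\in\pi(H)$, and is zero otherwise.

An *orientation* of $H$ is a topological generator $\omega$ of $H_2(H)$. Oriented embedding problems for $H\le\Gamma$ always refer to $(H,\pi(H),\omega)$, for an arbitrary fixed orientation $\omega$.

### Central extensions

A central extension $1\to Z\to E\to A\to1$ of finite groups determines a homomorphism $t_E:H_2(A)\to Z$, natural in the extension. Let $\varphi:\Pi_h\to A$ be a homomorphism, and let $u_i,v_i\in E$ lift $\varphi(x_i),\varphi(y_i)$. Hopf's formula gives
$$t_E(\varphi_*[\Pi_h])=\prod_i[u_i,v_i],\tag{2.1}$$
where $[\Pi_h]$ is the fundamental class determined by the standard generators. Every finite group $A$ has a *Schur cover*, a finite central extension for which $t_E$ is an isomorphism.

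## 3. Lifting in large genus

**Lemma 3.1.** Let $\beta:\Pi_h\to B$ be a homomorphism to a finite group, and suppose that $k\ge1$ and $h>k|B|$. Then $\Pi_h$ has a system of standard generators with $\beta(x_i)=\beta(y_i)=1$ for $i>h-k$.

*Proof.* Let $\Theta_m$ be the ribbon graph with two vertices joined by $2m+1$ edges, in the same cyclic order at both vertices. The boundary components of its oriented thickening correspond to the cycles of the square of a $(2m+1)$-cycle, so there is exactly one. The Euler characteristic is $1-2m$, so the genus is $m$.

Realize the closed surface of genus $h$ by capping the thickening of $\Theta_h$ with a disc. Direct the edges $e_0,\dots,e_{2h}$ away from the first vertex, which is the base point. Colour $e_i$ by $\beta(e_ie_0^{-1})$.

Some $2k+1$ edges have the same colour. They form a copy of $\Theta_k$ whose fundamental group is killed by $\beta$. Its regular neighbourhood has genus $k$ and one boundary component, so the complement has genus $h-k$ and one boundary component. Take standard generators for these two pieces. ∎

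**Proposition 3.2.** Let $\alpha:A\to B$ be an epimorphism of finite groups. For all sufficiently large $h$, the following holds. Given an epimorphism $\beta:\Pi_h\to B$ and $a\in H_2(A)$ with $\alpha_*a=\beta_*[\Pi_h]$, there is an epimorphism $\varphi:\Pi_h\to A$ with $\alpha\varphi=\beta$ and $\varphi_*[\Pi_h]=a$.

*Proof.* Let $E$ be a Schur cover of $A$. Put
$$J=\ker(E\to B),\qquad D=[J,E],\qquad k=2|J|.$$
Assume $h>k|B|$, and put $m=h-k\ge1$. Choose generators as in Lemma 3.1. If this changes the sign of the fundamental class, replace $a$ by $-a$. Now $\beta$ factors through an epimorphism $\beta':\Pi_m\to B$.

For $i\le m$, choose lifts $u_i,v_i\in E$ of $\beta(x_i),\beta(y_i)$, and put $c=\prod_{i\le m}[u_i,v_i]\in J$. The extension $E/D\to B$ is central. By (2.1) and naturality,
$$cD=t_{E/D}(\beta_*[\Pi_h])=t_{E/D}(\alpha_*a)=t_E(a)D.\tag{3.1}$$

Regard $W=J/[J,J]$ as a $\Pi_m$-module through $\beta'$. Replacing $u_i,v_i$ by $j_iu_i,\,l_iv_i$, with $j_i,l_i\in J$, changes the class of $c$ in $W$ by
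$$\delta(j_1,l_1,\dots,j_m,l_m)=\sum_i\Big(\frac{\partial R}{\partial x_i}j_i+\frac{\partial R}{\partial y_i}l_i\Big).$$
Here $R$ is the relator of $\Pi_m$, and the derivatives are Fox derivatives.

The map $\delta:W^{2m}\to W$ is the top cellular coboundary of the surface of genus $m$. By Poincaré duality and the surjectivity of $\beta'$,
$$\operatorname{coker}\delta=H^2(\Pi_m,W)\cong H_0(\Pi_m,W)=J/D.$$
The image of $\delta$ lies in $D/[J,J]$, because $J/D$ is central in $E/D$. Comparing orders shows that the image equals $D/[J,J]$. By (3.1), we may therefore choose the lifts so that $c^{-1}t_E(a)\in[J,J]$.

Every element of $[J,J]$ is a product of $|J|$ commutators in $J$, since a shortest such expression has distinct partial products. Choose the next $|J|$ pairs $(u_i,v_i)\in J^2$ with commutator product $c^{-1}t_E(a)$. Let the last $|J|$ pairs be $(j,1)$, for $j\in J$. Then
$$\prod_{i\le h}[u_i,v_i]=t_E(a).$$

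The images of the $u_i,v_i$ in $A$ thus define a homomorphism $\varphi$ lifting $\beta$. Its image contains $\ker\alpha$, so it is onto. By (2.1) and the injectivity of $t_E$, we have $\varphi_*[\Pi_h]=a$. ∎

**Proposition 3.3.** Let $H\le\Gamma$ have infinite index, put $\pi=\pi(H)$, and let $(\alpha,\beta,a)$ be an oriented embedding problem for $H$. There are an open subgroup $U\supseteq H$ and an epimorphism $\varphi:U\to A$ such that $\varphi|_H$ is a solution and $[A:\varphi(H)]$ is a $\pi'$-number.

*Proof.* Extend $\beta$ to an open subgroup $U_0\supseteq H$. Every sufficiently small open $U$ with $H\le U\le U_0$ has the following properties:

(a) its genus is large enough for Proposition 3.2;

(b) $p\nmid[U:H]$ for each $p\in\pi$ dividing $|A|$;

(c) $[U_0:U]$ kills the $p$-component of $H_2(B)$ for each $p\notin\pi$.

Fix such a $U$. By (c), we have $\beta_*[U]=[U_0:U]\,\beta_*[U_0]\in H_2(B)_\pi$.

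Write the image of $\omega$ in $H_2(U)$ as $c[U]$, with $c=(c_p)\in\widehat{\mathbb Z}$. By (H2), $c_p$ is a unit for each prime in (b). Put $a'=\sum c_p^{-1}a_p$, summed over these primes, where $a_p$ is the $p$-component of $a$. Then $ca'=a$ and $\alpha_*a'=\beta_*[U]$.

Proposition 3.2 gives, after completion, an epimorphism $\varphi:U\to A$ lifting $\beta$ with $\varphi_*[U]=a'$. Hence $(\varphi|_H)_*\omega=a$. Finally, $[A:\varphi(H)]$ divides both $|A|$ and $[U:H]$, so it is a $\pi'$-number by (b). ∎

## 4. The isomorphism theorem

**Proposition 4.1.** Let $N\le\Gamma$ be accessible of infinite index. An oriented embedding problem $(\alpha,\beta,a)$ for $N$ has a proper solution if and only if $r_S(A)\le r_S(N)$ for all $S$.

*Proof.* Necessity is clear. For sufficiency, put $\pi=\pi(N)$ and $K=\ker\alpha$, and induct on $|K|$. The case $K=1$ is trivial. If $1<K_1<K$ with $K_1\lhd A$, first solve the problem for $A/K_1\to B$ with the image of $a$, and then the resulting problem for $A\to A/K_1$. So we may assume that $K$ is a minimal normal subgroup of $A$.

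Take $\varphi:U\to A$ from Proposition 3.3. If $\varphi(N)=A$, we are done. Otherwise $\varphi(N)$ is a proper subnormal subgroup, so it lies in a maximal normal subgroup $X$ of $A$. Since $\varphi(N)K=A$, we have $K\not\le X$. Therefore $A=X\times K$.

Thus $\alpha$ is the projection $B\times S\to B$, where $S\cong A/X$ is simple. Moreover, $|S|$ divides $[A:\varphi(N)]$, so it is a $\pi'$-number.

We have $r_S(N)\ge r_S(A)>r_S(B)$. By (R2), $\beta$ lifts to an epimorphism $\psi:N\to B\times S$. By the Künneth formula, $\alpha_*:H_2(A)_\pi\to H_2(B)_\pi$ is an isomorphism. Since $\alpha_*\psi_*\omega=\alpha_*a$, we get $\psi_*\omega=a$. ∎

**Proposition 4.2.** If $H\le\Gamma$ is semi-free, then every oriented embedding problem for $H$ has a proper solution.

*Proof.* Every finite group is a quotient of $H$, so $H$ has infinite index. Given $(\alpha,\beta,a)$, Proposition 3.3 provides a solution $\varphi_0:H\to A$. Let $A_0$ be its image.

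Let $E\to A$ be a Schur cover, with kernel $Z$. Let $J$ and $E_0$ be the preimages in $E$ of $\ker\alpha$ and $A_0$. Since $Z$ is central, conjugation defines an action of $A_0$ on $J$. Put $C=J\rtimes A_0$, and define homomorphisms $\theta,\rho:C\to A$ by
$$\theta(j,x)=\bar jx,\qquad \rho(j,x)=x,$$
where $\bar j$ is the image of $j$ in $A$. Then $\theta$ is onto and $\alpha\theta=\alpha\rho$.

We claim that $\theta_*=\rho_*$ on $H_2(C)$. The group $\widetilde C=J\rtimes E_0$ is a central extension of $C$ by $1\times Z$. The homomorphisms $\widetilde C\to E$ given by $(j,x)\mapsto jx$ and $(j,x)\mapsto x$ cover $\theta$ and $\rho$, and both induce the identity on $Z$. By naturality,
$$t_E\theta_*=t_{\widetilde C}=t_E\rho_*.$$
The claim follows because $t_E$ is injective.

Since $C\to A_0$ splits and $H$ is semi-free, there is an epimorphism $\psi:H\to C$ with $\rho\psi=\varphi_0$. Then $\theta\psi$ is onto and lifts $\beta$. By the claim, it sends $\omega$ to $\rho_*\psi_*\omega=a$. ∎

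**Proof of Theorem A(1).** Necessity follows from (H1). Suppose that the invariants agree, and choose orientations $\omega,\omega'$ of $N,N'$. Call a pair of epimorphisms $\beta:N\to B$ and $\beta':N'\to B$ onto a finite group *matched* if $\beta_*\omega=\beta'_*\omega'$. The pair with $B=1$ is matched.

Given a matched pair and an open normal subgroup $W\le\ker\beta$ of $N$, put $A=N/W$, and let $a$ be the image of $\omega$. This defines an oriented embedding problem for $N'$ with $r_S(A)\le r_S(N)=r_S(N')$ for all $S$. By Proposition 4.1 or 4.2, it has a proper solution. We obtain a matched pair onto $A$ that lifts the given pair. The same step works with $N$ and $N'$ exchanged.

Both groups are second countable. By alternating the two steps, we get compatible matched pairs onto groups $B_n$ whose kernels have trivial intersection in both $N$ and $N'$. Hence $N\cong\varprojlim B_n\cong N'$. ∎

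**Proof of Theorem B(1).** A semi-free group maps onto every finite group, so all its $r_S$ are infinite. Conversely, suppose that all $r_S(N)$ are infinite. A split embedding problem with section $s:B\to A$ becomes oriented on taking $a=s_*\beta_*\omega$. Proposition 4.1 solves it properly. ∎

**Lemma 4.3.** If $N\lhd\Gamma_g$ and $Q=\Gamma_g/N$, then
$$r_S(N)=\sup_{V\le Q\text{ open}}\Big(r_S\big(\Gamma_{[Q:V](g-1)+1}\big)-r_S(V)\Big).$$
In particular, if $Q$ is infinite and procyclic, then $N$ is semi-free.

*Proof.* Write $V=U/N$. By (R1), the image of $N$ in $U/M_S(U)$ is $S^j$, where $j=r_S(U)-r_S(V)$. Thus $j\le r_S(N)$. Conversely, an epimorphism $N\to S^n$ extends to some open $U$. The extension factors through $U/M_S(U)$, so $j\ge n$ for this $U$. This proves the formula.

If $Q$ is procyclic, then $r_S(V)\le1$ for all $V$. The last assertion follows from (R3) and Theorem B(1). ∎

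**Proof of Theorem B(2).** Uniqueness and independence of $g$ follow from Theorem A(1). For existence, consider the infinite procyclic group
$$Q_\pi=\prod_{p\in\pi}C_p\times\prod_{p\notin\pi}\mathbb Z_p.$$
Map $\Gamma$ onto $Q_\pi$ by sending $x_1$ to a generator and killing the other standard generators. Put
$$\Omega=\ker(\Gamma\to Q_\pi).\tag{4.1}$$
Then $\pi(\Omega)=\pi$, and $\Omega$ is semi-free by Lemma 4.3. ∎

**Proof of Corollary C.** If the quotient is finite, both subgroups are surface groups of the same genus. Otherwise, the order of the quotient determines $\pi(N)$, and Lemma 4.3 determines every $r_S(N)$. Apply Theorem A(1). ∎

## 5. Which invariants occur

We prove Theorem A(2).

### Necessity

Let $N$ be accessible of infinite index, and suppose that $p\in\pi(N)$ divides $|S|$. Apply Proposition 3.3 with $B=1$, $A=S^n$ and $a=0$. The image of $N$ is a subnormal subgroup of $S^n$ of index prime to $p$. By (R1), it is all of $S^n$. Since $n$ is arbitrary, (i) holds.

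Condition (ii) is the following lemma.

**Lemma 5.1.** If $N\le\Gamma$ is subnormal of infinite index, then $r_{C_p}(N)\in\{0,\infty\}$.

*Proof.* Write $H^1(G)=H^1(G,\mathbb F_p)$, which has dimension $r_{C_p}(G)$. Recall that restriction to a subgroup of index prime to $p$ is injective on $H^1$.

Suppose that $0<r_{C_p}(N)<\infty$. By (i), $p^\infty$ divides $[\Gamma:N]$. Choose a series $N=N_0\lhd\dots\lhd N_k=\Gamma$, and let $i$ be least with $p^\infty\mid[N_{i+1}:N_i]$. Choose an open $U\supseteq N$ such that some nonzero element of $H^1(N)$ extends to $U$ and $p\nmid[N_i\cap U:N]$. Put $M=N_i\cap U$. Then $r=\dim H^1(M)$ is finite and positive.

Let $H/M$ be a Sylow $p$-subgroup of $(N_{i+1}\cap U)/M$. It is infinite. After replacing $H$ by an open subgroup containing $M$, we may assume that

* restriction $H^1(H)\to H^1(M)$ is onto, and
* $[\Gamma:H]$ is divisible by a power of $p$ that is at least $r$.

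Choose $\chi\in H^1(H)$ with $\chi|_M\ne0$. We claim that there is a nonzero $\psi\in H^1(H/M)$ with $\chi\cup\psi=0$ in $H^2(H,\mathbb F_p)$.

If $p\notin\pi(H)$, any nonzero $\psi$ works, by (H3). If $p\in\pi(H)$, choose an open subgroup $V\supseteq H$ of $\Gamma$ with $p\nmid[V:H]$. Then $[\Gamma:V]\ge r$, so
$$\dim H^1(H)\ge\dim H^1(V)\ge2r+2.$$
Hence $\dim H^1(H/M)\ge2$. Since $\dim H^2(H,\mathbb F_p)=1$, the claim follows.

There is therefore a continuous function $\kappa:H\to\mathbb F_p$ with
$$\kappa(uv)=\kappa(u)+\kappa(v)+\chi(u)\psi(v).$$
Since $\psi|_M=0$, the restriction $\kappa|_M$ is a homomorphism. For $m\in M$ and $u\in H$, evaluating $\kappa$ on $mu=u(u^{-1}mu)$ gives
$$\kappa(u^{-1}mu)=\kappa(m)+\chi(m)\psi(u).$$
Thus $\kappa|_M$ is not $H$-invariant. This contradicts the surjectivity of $H^1(H)\to H^1(M)$. ∎

### Sufficiency

We treat two cases together. In the *accessible case* we assume (i), and in the *normal case* we assume (i) and (ii). Let $\Omega$ be as in (4.1).

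**Step 1: choosing the simple quotients.** For each $S$ we choose $L_S\lhd\Omega$ such that $\Omega/L_S$ is a power of $S$ with $r_S(\Omega/L_S)=f(S)$. In the normal case we also require $L_S\lhd\Gamma$.

Take $L_S=\Omega$ if $f(S)=0$, and $L_S=M_S(\Omega)$ if $f(S)=\infty$. Now suppose that $0<f(S)<\infty$. In the accessible case, take the kernel of any epimorphism $\Omega\to S^{f(S)}$.

In the normal case, $S$ is nonabelian by (ii). Here, and only here, we use two known theorems: every nonabelian finite simple group has even order [FT], and is generated by two elements (a result completed in [AG]). By (i), it follows that $2\notin\pi$. Write $S=\langle s,t\rangle$.

For $n$ a power of $2$, define $\Gamma\to S\wr C_n=S^n\rtimes\langle\sigma\rangle$ by
$$x_1\mapsto(s,1,\dots,1)\sigma,\qquad x_2\mapsto(t,1,\dots,1),$$
killing the other standard generators. The image of $x_1^n$ is $(s,\dots,s)$. The conjugates of $t$ by powers of $s$ generate a nontrivial normal subgroup of $S$, hence all of $S$. So the image contains the first factor of $S^n$, and the map is onto.

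The induced map to $C_n$ factors through $Q_\pi$, because $2\notin\pi$. Thus $\Omega$ maps into $S^n$. It maps onto $S^n$, because it contains $[\Gamma,\Gamma]$ and $S^n$ is perfect. The $n$ coordinate kernels form a $\Gamma$-orbit of size $n$ in $\mathcal X_S(\Omega)$.

Orbits of different sizes are disjoint. Using the binary expansion of $f(S)$, we obtain a $\Gamma$-invariant subset of $\mathcal X_S(\Omega)$ of size $f(S)$. Let $L_S$ be its intersection.

In both cases put $L=\bigcap_SL_S$. The groups $\Omega/L_S$ have no composition factors in common, so $\Omega/L\cong\prod_S\Omega/L_S$. Hence $r_S(\Omega/L)=f(S)$ for all $S$.

**Step 2: a minimal supplement.** Let $\mathcal F$ be the set of subgroups $N\le\Omega$ such that

* $N$ is accessible (respectively, normal) in $\Gamma$,
* $NL=\Omega$, and
* $[\Omega:N]$ is a $\pi'$-number.

This set contains $\Omega$. Each condition can be tested in the finite quotients of $\Gamma$, so $\mathcal F$ is closed under intersections of chains. By Zorn's lemma it has a minimal element $N$.

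The subgroup $N$ has infinite index and $\pi(N)=\pi$. Since $N/(N\cap L)\cong\Omega/L$, we have $r_S(N)\ge f(S)$ for all $S$.

Suppose that $r_S(N)>f(S)$ for some $S$. Then $f(S)$ is finite, so $|S|$ is a $\pi'$-number by (i). By (R2), some $X\in\mathcal X_S(N)$ satisfies $X(N\cap L)=N$. In the accessible case $X\in\mathcal F$, contradicting minimality.

In the normal case, let $X_0$ be the intersection of the $\Gamma$-conjugates of $X$. There are finitely many, because $X\supseteq N\cap W$ for some open normal $W\le\Gamma$. Thus $N/X_0$ is a finite power of $S$.

If $X_0(N\cap L)\ne N$, then some $Y\in\mathcal X_S(N)$ contains both $X_0$ and $N\cap L$. This forces $f(S)>0$, so $S$ is nonabelian by (ii). By (R1), $Y$ is a conjugate of $X$. Since $N\cap L\lhd\Gamma$, we get $N\cap L\le X$, which is false. So $X_0(N\cap L)=N$ and $X_0\in\mathcal F$, again contradicting minimality.

Hence $r_S(N)=f(S)$ for all $S$. This proves Theorem A(2). ∎

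## 6. Proof of Theorem D

The first assertion follows from Theorem B. Suppose that $r_T(N)<\infty$.

If $N$ is normal and $T=C_p$, then $r_{C_p}(N)=0$ by Lemma 5.1. So $N$ lies in the kernel of any epimorphism $\Gamma\to\mathbb Z_p$. This kernel is as required, by Lemma 4.3 and Theorem B(2). In the normal case we may therefore assume that $T$ is nonabelian.

By (R3), we can choose $V_0=NW$, with $W$ open and normal in $\Gamma$, so small that every open $V\le V_0$ satisfies
$$r_T(V)-r_T(N)>\begin{cases}[\Gamma:V]&\text{if $T$ is abelian},\\ [\Gamma:V]^2&\text{otherwise.}\end{cases}\tag{6.1}$$

We construct open subnormal subgroups $V_0>V_1>\cdots$ of $\Gamma$ containing $N$, normal in $\Gamma$ in the normal case, together with epimorphisms $\beta_n:V_n\to T^n$. We require that $V_{n+1}\lhd V_n$, that $V_n/V_{n+1}$ is a power of $T$, and that the first $n$ coordinates of $\beta_{n+1}$ form $\beta_n|_{V_{n+1}}$. The map $\beta_0$ is trivial.

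Suppose that $V=V_n$ and $\beta_n$ are given, and note that $[\Gamma:V]>n$. The image of $N$ in $V/M_T(V)$ is subnormal. By (R1), $NM_T(V)$ is normal in $V$, and
$$V/NM_T(V)\cong T^k,\qquad k\ge r_T(V)-r_T(N).$$

In the accessible case, (6.1) gives $k>n$. So some $X\in\mathcal X_T(V)$ contains $N$ but not $\ker\beta_n$. Put $V_{n+1}=X$.

In the normal case, $k$ members of $\mathcal X_T(V)$ contain $N$, and $k>n[\Gamma:V]$. Exactly $n$ members contain $\ker\beta_n$, and each has at most $[\Gamma:V]$ conjugates under $\Gamma$. So some $X\in\mathcal X_T(V)$ contains $N$ and has no conjugate containing $\ker\beta_n$. Let $V_{n+1}$ be the intersection of its conjugates.

In both cases $V_{n+1}\ker\beta_n=V$; in the normal case this uses (R1). Thus $\beta_n(V_{n+1})=T^n$. Since $r_T(V_{n+1})>n$ by (6.1), fact (R2) supplies $\beta_{n+1}$. This completes the construction.

Put $M=\bigcap V_n$. It contains $N$, is normal (respectively, accessible), and has infinite index. Also $\pi(M)=\{p:p\nmid|T|\}$. By compactness, $\beta_n(M)=T^n$ for all $n$, so $r_T(M)=\infty$.

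If $S\not\cong T$, an epimorphism $V_n\to S^j$ remains onto on each later $V_m$, since the successive quotients are powers of $T$. It is therefore onto on $M$. Thus $r_S(M)\ge r_S(V_n)$, which tends to infinity by (R3). Theorem B now gives $M\cong\Omega_{\pi(M)}$. ∎

## 7. Proof of Theorem E

Proposition 3.3 shows that (1) implies (2). Assume (2), and let $\Omega$ be as in (4.1).

Every open subgroup $V$ of $\Omega$ equals $\Omega\cap U$ for some open $U\le\Gamma$. Then $V\lhd U$, and $U/V$ is infinite procyclic. By Lemma 4.3 applied to $U$, the group $V$ is semi-free. Also $\pi(V)=\pi$.

Choose descending sequences $(L_n)_{n\ge0}$ and $(W_n)_{n\ge0}$ of open normal subgroups of $\Omega$ and $G$, each with trivial intersection, with $L_0=\Omega$ and $W_0=G$. We construct

* descending open subgroups $V_n\le\Omega$, with orientations $\omega_n$ such that $\omega_{n+1}$ maps to $\omega_n$;
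* descending open normal subgroups $G_n\le W_n$ of $G$;
* epimorphisms $\psi_n:V_n\to G/G_n$ such that $\ker\psi_n\le L_n$, the class $(\psi_n)_*\omega_n$ is the image of $\omega$, and $\psi_{n+1}$ lifts $\psi_n|_{V_{n+1}}$.

Start with $V_0=\Omega$, any orientation $\omega_0$, and $G_0=G$. Suppose that stage $n$ has been constructed, and put $L=L_{n+1}\cap\ker\psi_n$.

For each open normal subgroup $L'\le L$ of $V_n$, let $\mathcal P(L')$ be the finite set of pairs $(X,x)$ such that $X\le V_n/L'$ and $x\in H_2(X)$ maps to the image of $\omega_n$ in $H_2(V_n/L')$. Taking images makes these sets an inverse system. An element of the limit is a pair $(Y,y)$, where $Y\le V_n$ and $y\in H_2(Y)$ maps to $\omega_n$. Since the sets are finite, we can fix $L'$ such that every element in the image of $\mathcal P(L')\to\mathcal P(L)$ comes from the limit.

The maps $G\to G/G_n$ and $V_n/L'\to G/G_n$, together with the image of $\omega_n$, form an oriented embedding problem for $(G,\pi,\omega)$. Take a solution, and compose it with $V_n/L'\to V_n/L$. Let $X$ be the image of the composite, and let $\varphi:G\to X$ be the resulting epimorphism.

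The pair $(X,\varphi_*\omega)$ lies in the image of $\mathcal P(L')$, so it comes from a pair $(Y,y)$ in the limit. Put $V_{n+1}=YL$, so that $V_{n+1}/L=X$. Let $\omega_{n+1}\in H_2(V_{n+1})$ be the image of $y$.

This class maps to the generator $\omega_n$ of $H_2(V_n)$. Both homology groups are isomorphic to $\prod_{p\in\pi}\mathbb Z_p$. Hence $\omega_{n+1}$ is an orientation, and $H_2(V_{n+1})\to H_2(V_n)$ is an isomorphism. By construction, $\omega_{n+1}$ maps to $\varphi_*\omega$ in $H_2(X)$.

Put $G_{n+1}=W_{n+1}\cap\ker\varphi$, which lies in $G_n$. The maps $V_{n+1}\to X$ and $G/G_{n+1}\to X$, together with the image of $\omega$, form an oriented embedding problem for $V_{n+1}$. By Proposition 4.2, it has a proper solution $\psi_{n+1}$. Its kernel lies in $L\le L_{n+1}$. Composing with $X\to G/G_n$ shows that it lifts $\psi_n|_{V_{n+1}}$. This completes the construction.

Let $H=\bigcap V_n$. For $m\ge n$ we have $\psi_n(V_m)=G/G_n$, so $\psi_n(H)=G/G_n$ by compactness. The maps $\psi_n$ therefore induce an epimorphism $H\to G$. Its kernel lies in $\bigcap L_n=1$, so $H\cong G$.

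Finally, $H$ has infinite index in $\Gamma$, and
$$H_2(H)=\varprojlim H_2(V_n)\cong\prod_{p\in\pi}\mathbb Z_p.$$
By (H1), $\pi(H)=\pi$. ∎

## References

[AG] M. Aschbacher and R. Guralnick, *Some applications of the first cohomology group*, J. Algebra 90 (1984), 446–460.

[BSZ] L. Bary-Soroker, K. F. Stevenson and P. A. Zalesskii, *Subgroups of profinite surface groups*, Math. Res. Lett. 18 (2011), 459–471.

[DT] N. M. Dunfield and W. P. Thurston, *Finite covers of random 3-manifolds*, Invent. Math. 166 (2006), 457–521.

[FP] L. Funar and P. G. Pagotto, *Braided surfaces and their characteristic maps*, arXiv:2004.09174.

[FT] W. Feit and J. G. Thompson, *Solvability of groups of odd order*, Pacific J. Math. 13 (1963), 775–1029.

[GS] M. Ginzburg and M. Shusterman, *Semi-free subgroups of a profinite surface group*, arXiv:1804.07800.

[L] C. Livingston, *Stabilizing surface symmetries*, Michigan Math. J. 32 (1985), 249–255.

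[RZ] L. Ribes and P. Zalesskii, *Profinite Groups*, 2nd ed., Springer, 2010.

[S] J.-P. Serre, *Galois Cohomology*, Springer, 1997.

[SW] W. Sawin and M. M. Wood, *Finite quotients of 3-manifold groups*, Invent. Math. 237 (2024), 349–440.

[T] V. Turaev, *On certain enumeration problems in two-dimensional topology*, arXiv:0804.1489.

[Z] P. A. Zalesskii, *Profinite surface groups and the congruence kernel of arithmetic lattices in* $\mathrm{SL}_2(\mathbf R)$, Israel J. Math. 146 (2005), 111–123.
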